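\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Ill-posedness for the non-resistive MHD equations]{A short proof of sharp ill-posedness for the non-resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-resistive MHD equations; norm inflation; Besov spaces; scaling.}

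\begin{abstract}
Chen, Nie and Ye proved norm inflation for the viscous non-resistive MHD equations in $H^{\frac d2-1}\times H^{\frac d2}$ and in $\dot B^{\frac dp-1}_{p,q}\times\dot B^{\frac dp}_{p,q}$, for $d\ge2$, $1\le p\le\infty$ and $q>1$. We give a short proof of their theorem in this whole range, with real-valued data. The scaling symmetry reduces the problem to solutions that are bounded in one fixed Sobolev space of high order. The inflation then follows from Taylor's formula for a single scalar function of time. The proof uses no product, transport or composition estimate in Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that conducts electricity perfectly is described by the non-resistive magnetohydrodynamic (MHD) equations. We consider them on $\RR^d$, $d\ge2$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=b\cdot\nabla b,\\
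&\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\\
&\Div u=\Div b=0,\\
&(u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure $P$.

Since $b$ is not diffused, the local theory requires it to be bounded. For $d=2,3$ and $s>\frac d2$, Fefferman, McCormick, Robinson and Rodrigo solved \eqref{MHD} locally in $H^s\times H^s$ \cite{FMRR1} and then in $H^{s-1+\epsilon}\times H^s$ \cite{FMRR2}, and Li \cite{Li} removed the $\epsilon$. Chemin et al.\ \cite{CMRR} obtained local existence in $B^{\frac d2-1}_{2,1}\times B^{\frac d2}_{2,1}$. Local well-posedness in $\dot B^{\frac dp-1}_{p,1}\times\dot B^{\frac dp}_{p,1}$ for $1\le p\le2d$ is due to Li, Tan and Yin \cite{LTY} and Ye, Luo and Yin \cite{YLY}.

For the Navier--Stokes equations, ill-posedness in the critical Besov scale occurs at $p=\infty$ \cite{BP,WangB,Yo}. Chen, Nie and Ye \cite{CNY} discovered that \eqref{MHD} is ill-posed in $\dot B^{\frac dp-1}_{p,q}\times\dot B^{\frac dp}_{p,q}$ for every $p$ as soon as $q>1$. They traced this to the interaction of low frequencies of $b$ with high frequencies of $u$ in $b\cdot\nabla u$. Li, Yu and Zhu \cite{LYZ} proved discontinuity of the solution map for an Oldroyd-B model in the same spaces. They also noted that the data in \cite{CNY} are complex-valued, and left the case of real data for \eqref{MHD} unsettled. More recently, norm inflation for \eqref{MHD} has been obtained in supercritical Sobolev spaces by Wan, Ye and Yin \cite{WYY}, in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$ by Ban, Guo and Guo \cite{BGG}, and in $H^\sigma\times H^s$ with $s>\frac d2$ and $\sigma<s-1$ by Wang \cite{WangY}.

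These later results concern other spaces, and to our knowledge the original argument has remained the only proof of the theorem of \cite{CNY}. It follows a high-frequency solution through a bootstrap in several Besov norms and compares it with the second iterate in Lagrangian coordinates. This leads us to ask:

\medskip
\noindent\textbf{Question.} \emph{Can the theorem of \cite{CNY} be deduced from the classical theory of smooth solutions alone?}
\medskip

We show that it can. The system \eqref{MHD} is invariant under
\begin{equation}\label{scaling}
(u,b)(t,x)\longmapsto\lambda\,(u,b)(\lambda^2t,\lambda x).
\end{equation}
For dyadic $\lambda$, this map preserves the norm of $u$ in $\dot B^{\frac dp-1}_{p,q}$ and \emph{multiplies} the norm of $b$ in $\dot B^{\frac dp}_{p,q}$ by $\lambda$. So it is enough to make the ratio $\|b(t)\|/\|b_0\|$ large, and for this we may give $b_0$ an amplitude as small as we like. The $H^m$ energy estimate then provides a uniform lifespan and uniform bounds, whatever the shape of $b_0$. When $q>1$, there are fields that tend to zero in $\dot B^{\frac dp}_{p,q}$ and yet converge boundedly and pointwise to the constant vector $e_1$. A fixed small velocity bends such a field by a fixed amount, and one test function detects the bending.

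We first state the result in Sobolev spaces. By a \emph{smooth solution} on $[0,T]$ we mean one that belongs to $C^1([0,T];H^k)$ for every $k$. Smooth solutions are unique (Lemma \ref{local}).

\begin{theorem}\label{H}
Let $d\ge2$ and $\delta>0$. There are real divergence-free fields $u_0,b_0\in\mathcal S(\RR^d)$ and a time $t_*\in(0,\delta)$ such that \eqref{MHD} has a smooth solution on $[0,t_*]$ with
\[
\|u_0\|_{H^{\frac d2-1}}+\|b_0\|_{H^{\frac d2}}\le\delta,\qquad\|b(t_*)\|_{H^{\frac d2}}>\frac1\delta.
\]
\end{theorem}

This is a special case of the next statement, which contains the main theorem of \cite{CNY}.

\begin{theorem}[Main result]\label{main}
Let $d\ge2$, $1\le p\le\infty$, $1<q\le\infty$ and $\delta>0$. There are real divergence-free fields $u_0,b_0\in\mathcal S(\RR^d)$, with Fourier transforms supported in an annulus inside $\{|\xi|\ge2\}$, and a time $t_*\in(0,\delta)$ such that \eqref{MHD} has a smooth solution on $[0,t_*]$ with
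\begin{equation}\label{conclusion}
\|u_0\|_{\dot B^{\frac dp-1}_{p,q}}+\|b_0\|_{\dot B^{\frac dp}_{p,q}}\le\delta,\qquad
\sup_{j\ge0}2^{j\frac dp}\|\dot\Delta_jb(t_*)\|_{L^p}>\frac1\delta.
\end{equation}
In particular, $\|b(t_*)\|_{\dot B^{\frac dp}_{p,q}}>\frac1\delta$.
\end{theorem}

The data have no frequencies below $2$, so their homogeneous and nonhomogeneous norms are equal. The lower bound in \eqref{conclusion} involves only dyadic blocks common to the two decompositions. This proves the following corollary, and Theorem \ref{H} follows from it because $H^s=B^s_{2,2}$.

\begin{corollary}\label{nonhom}
Theorem \ref{main} also holds with $B^{\frac dp-1}_{p,q}\times B^{\frac dp}_{p,q}$ in place of $\dot B^{\frac dp-1}_{p,q}\times\dot B^{\frac dp}_{p,q}$.
\end{corollary}

\begin{remark}
Several ingredients come from earlier work. The low--high mechanism, and the use of a sum over many dyadic scales to exploit $q>1$, are due to \cite{CNY}. A first-order expansion in time with real data is used in \cite{LYZ}. Frequency-localized test functions and an approximately constant magnetic background appear in \cite{BGG}. Proving inflation by rescaling solutions from a perturbative regime is in the spirit of Christ, Colliander and Tao \cite{CCT}. Our contribution is to use \eqref{scaling} to remove all low-regularity estimates from the problem, and to replace the analysis of the remainder by a bound on one second derivative.
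\end{remark}

The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{p{2cm}|p{6cm}|p{5.2cm}}
\toprule
Step&Proof in \cite{CNY}&Present proof\\
\midrule
Data&Anisotropic frequency boxes with logarithmic weights&Dilates of one real field\\
\midrule
Lifespan&Critical Besov local theory and a bootstrap on six bounds&$H^m$ energy estimate\\
\midrule
Main term&Fourier analysis of the second iterate&Dominated convergence\\
\midrule
Error&Composition with the flow in Besov spaces; three remainder terms&Taylor's formula for a scalar function\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}

We use the standard dyadic partition of unity \cite[Chapter 2]{BCD}. Thus $\chi$ and $\varphi$ are smooth radial functions supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$ respectively, with
\[
\chi(\xi)+\sum_{j\ge0}\varphi(2^{-j}\xi)=1,\qquad\sum_{j\in\ZZ}\varphi(2^{-j}\xi)=1\quad(\xi\ne0).
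\]
We write $\dot\Delta_j=\varphi(2^{-j}D)$ for $j\in\ZZ$, $\Delta_j=\dot\Delta_j$ for $j\ge0$, and $\Delta_{-1}=\chi(D)$. The Leray projector is denoted by $\PP$.

\begin{definition}
For $s\in\RR$ and $1\le p,q\le\infty$, the Besov norms are
\[
\|f\|_{\dot B^s_{p,q}}=\big\|\big(2^{js}\|\dot\Delta_jf\|_{L^p}\big)_{j\in\ZZ}\big\|_{\ell^q},\qquad
\|f\|_{B^s_{p,q}}=\big\|\big(2^{js}\|\Delta_jf\|_{L^p}\big)_{j\ge-1}\big\|_{\ell^q}.
\]
\end{definition}

We need two facts about the blocks. A change of variables gives, for $n\in\ZZ$,
\begin{equation}\label{dilation}
\dot\Delta_j[f(2^n\cdot)]=(\dot\Delta_{j-n}f)(2^n\cdot),\qquad
\|f(2^n\cdot)\|_{\dot B^s_{p,q}}=2^{n(s-\frac dp)}\|f\|_{\dot B^s_{p,q}}.
\end{equation}
Bernstein's inequality \cite[Lemma 2.1]{BCD} states that
\begin{equation}\label{bernstein}
\|\dot\Delta_jf\|_{L^r}\le C2^{j(\frac dp-\frac dr)}\|\dot\Delta_jf\|_{L^p},\qquad1\le p\le r\le\infty.
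\end{equation}

From now on $m=d+3$, so that $H^{m-2}\hookrightarrow W^{1,\infty}$ and $H^m\hookrightarrow W^{2,\infty}$. The next lemma is the classical local theory; see \cite{FMRR1} for $d=2,3$, and \cite[Chapter 3]{MB} for the method. We recall the proof to cover every dimension.

\begin{lemma}\label{local}
For every $R>0$ there is $T=T(d,R)\in(0,1]$ with the following property. If $u_0,b_0\in\mathcal S(\RR^d)$ are real and divergence-free and $\|(u_0,b_0)\|_{H^m}\le R$, then \eqref{MHD} has a unique smooth solution on $[0,T]$, and $\|(u,b)(t)\|_{H^m}\le2R$ on this interval.
\end{lemma}

\begin{proof}
Let $J_\ell=\PP\,\mathbf 1_{\{|D|\le\ell\}}$, an orthogonal projection in $L^2$. On its range, solve the ordinary differential equation
\[
\partial_tu=\Delta u+J_\ell(b\cdot\nabla b-u\cdot\nabla u),\qquad\partial_tb=J_\ell(b\cdot\nabla u-u\cdot\nabla b)
\]
for $Z=(u,b)$, with data $(J_\ell u_0,J_\ell b_0)$. Apply $\partial^\alpha$, $|\alpha|\le k$, and pair with $\partial^\alpha Z$. The viscous term is nonpositive. The nonlinear terms containing $\nabla\partial^\alpha Z$ add up to zero, because $\Div u=\Div b=0$. The others are bounded by Moser's inequality \cite[Lemma 3.4]{MB},
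\[
\|\partial^\alpha(fg)-f\partial^\alpha g\|_{L^2}\le C_k\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}\big).
\]
Hence
\[
\frac{\mathrm d}{\mathrm dt}\|Z\|_{H^k}^2\le C_k\|\nabla Z\|_{L^\infty}\|Z\|_{H^k}^2\le C_k'\|Z\|_{H^m}\|Z\|_{H^k}^2.
\]
Taking $k=m$ gives existence and the bound $2R$ up to a time $T(d,R)$. Gronwall's inequality then bounds $Z$, and so also $\partial_tZ$, in every $H^k$ on $[0,T]$, uniformly in $\ell$.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,T];H^k_{\rm loc})$ for all $k$. The limit obeys the same bounds and solves the above system with $\PP$ in place of $J_\ell$, so it lies in $C^1([0,T];H^k)$ for all $k$. It solves \eqref{MHD} because $b\cdot\nabla u-u\cdot\nabla b$ is divergence-free. Finally, by the same cancellations, the difference $Y=Z-Z'$ of two smooth solutions satisfies $\frac{\mathrm d}{\mathrm dt}\|Y\|_{L^2}^2\le C\|\nabla Z\|_{L^\infty}\|Y\|_{L^2}^2$, which gives uniqueness.
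\end{proof}

\section{Proof of Theorem \ref{main}}

There are three parameters, chosen in this order: a small number $\eta\in(0,1)$, a large integer $N$, and a larger integer $n$. The constants $C,c,K,T,\kappa,N_0$ below do not depend on any of them.

Fix a real divergence-free field $w\in\mathcal S(\RR^d)$ such that
\[
\operatorname{supp}\widehat w\subset\{1<|\xi|<2\},\qquad w(0)=e_1=(1,0,\dots,0).
\]
For example, take $\widehat w(\xi)=\rho(|\xi|)(\xi_2^2,-\xi_1\xi_2,0,\dots,0)$ with a suitably normalized nonnegative $\rho\in C_c^\infty((1,2))$. Note that $\dot\Delta_iw=0$ unless $|i|\le1$. Put
\[
g_N(x)=\frac1N\sum_{k=1}^Nw(2^{-k}x),
\]
and define the initial data by
\begin{equation}\label{data}
u_0(x)=\eta\,2^nw(2^nx),\qquad b_0(x)=\eta^{-3}g_N(2^nx).
\end{equation}
They are real, divergence-free Schwartz fields with Fourier support in $\{2^{n-N}\le|\xi|\le2^{n+1}\}$.

\subsection{Estimates of the initial data}

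\begin{lemma}\label{profile}
We have $\|g_N\|_{L^\infty}\le\|w\|_{L^\infty}$, and $g_N(x)\to e_1$ for every $x$ as $N\to\infty$. Moreover,
\begin{equation}\label{small}
\|u_0\|_{\dot B^{\frac dp-1}_{p,q}}\le C\eta,\qquad\|b_0\|_{\dot B^{\frac dp}_{p,q}}\le C\eta^{-3}N^{\frac1q-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims hold because $g_N(x)$ is the average of the first $N$ terms of the sequence $w(2^{-k}x)$, which tends to $w(0)=e_1$. By \eqref{dilation},
\[
2^{j\frac dp}\|\dot\Delta_jg_N\|_{L^p}\le\frac1N\sum_{k=1}^N2^{(j+k)\frac dp}\|\dot\Delta_{j+k}w\|_{L^p}.
\]
The right-hand side is at most $C/N$, and it vanishes unless $-N-1\le j\le0$. Therefore $\|g_N\|_{\dot B^{\frac dp}_{p,q}}\le CN^{\frac1q-1}$, and \eqref{small} follows from \eqref{dilation}.
\end{proof}

\subsection{Local well-posedness for the rescaled data}

Set $\eps=2^{-n}\eta^{-3}$. Given $\eta$ and $N$, we take $n$ so large that
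\begin{equation}\label{nlarge}
n\ge N+1,\qquad\eps\|g_N\|_{H^m}\le1.
\end{equation}
Let $(v,h)$ be the smooth solution of \eqref{MHD} with data $(\eta w,\eps g_N)$. By the symmetry \eqref{scaling}, the smooth solution with data \eqref{data} is
\begin{equation}\label{rescale}
(u,b)(t,x)=2^n(v,h)(2^{2n}t,2^nx).
\end{equation}

\begin{proposition}\label{bounds}
There is $T\in(0,1]$ such that, whenever \eqref{nlarge} holds, $(v,h)$ exists on $[0,T]$ and satisfies there
\begin{equation}\label{uniform}
\|v\|_{W^{2,\infty}}+\|\partial_tv\|_{W^{1,\infty}}\le C,\qquad\|h\|_{L^\infty}\le C\eps.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{local} with $R=\|w\|_{H^m}+1$ gives $T$ and the bound $\|(v,h)\|_{H^m}\le2R$. It follows that $\partial_tv=\Delta v+\PP(h\cdot\nabla h-v\cdot\nabla v)$ is bounded in $H^{m-2}$, and Sobolev embedding gives the first estimate. Along any trajectory $X(t)$ of $v$ we have $\frac{\mathrm d}{\mathrm dt}h(t,X(t))=(h\cdot\nabla v)(t,X(t))$. Hence $\|h(t)\|_{L^\infty}\le e^{CT}\eps\|g_N\|_{L^\infty}\le C\eps$.
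\end{proof}

\subsection{Norm inflation}

The next proposition shows that $h$ acquires a part of frequency about $1$ whose size relative to $\eps$ does not decrease with $N$.

\begin{proposition}\label{growth}
There are $N_0\ge1$, $\kappa\in(0,T]$ and $c>0$ such that, whenever $N\ge N_0$ and \eqref{nlarge} holds,
\[
\max_{|i|\le1}\|\dot\Delta_ih(\kappa\eta)\|_{L^\infty}\ge c\,\eps\eta^2.
\]
\end{proposition}

\begin{proof}
Let $\theta=\partial_1w$ and $a=\|\theta\|_{L^2}^2>0$, and consider
\[
F(t)=\frac1\eps\int_{\RR^d}h(t,x)\cdot\theta(x)\dd x.
\]
For any vector field $f\in C^1([0,T];H^1)$, the equation for $h$ and an integration by parts give
\begin{equation}\label{duality}
\frac{\mathrm d}{\mathrm dt}\int h\cdot f\dd x=\int h\cdot\DD f\dd x,\qquad
\DD f:=\partial_tf+v\cdot\nabla f+\sum_{l=1}^df^l\nabla v^l.
\end{equation}
We apply this with $f=\theta$ and with $f=\DD\theta$. Thus $F\in C^2([0,T])$, and by \eqref{uniform},
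\[
|F''|\le\frac1\eps\|h\|_{L^\infty}\|\DD^2\theta\|_{L^1}
\le C\big(\|\partial_tv\|_{W^{1,\infty}}+\|v\|_{W^{2,\infty}}^2\big)\|\theta\|_{W^{2,1}}\le K
\]
for some constant $K>0$.

Next, $F(0)=0$, since $\widehat{g_N}$ is supported in $\{|\xi|<1\}$ and $\widehat\theta$ in $\{|\xi|>1\}$. By \eqref{duality}, Lemma \ref{profile} and dominated convergence,
\[
\frac{F'(0)}\eta=\int g_N\cdot\Big(w\cdot\nabla\theta+\sum_{l=1}^d\theta^l\nabla w^l\Big)\dd x
\ \xrightarrow[N\to\infty]{}\ \int\big(w\cdot\nabla\theta^1+\theta\cdot\partial_1w\big)\dd x=a,
\]
where we used $\Div w=0$. The first integral depends on neither $\eta$ nor $n$, so there is $N_0$ such that $F'(0)\ge a\eta/2$ for all $N\ge N_0$.

Let $\kappa=\min\{T,a/(2K)\}$. Taylor's formula gives
\[
F(\kappa\eta)\ge\frac{a\eta}2\,\kappa\eta-\frac K2(\kappa\eta)^2\ge\frac{a\kappa}4\,\eta^2.
\]
On the other hand, $\sum_{|i|\le1}\varphi(2^{-i}\xi)=1$ on the support of $\widehat\theta$, so
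\[
\eps F(t)=\sum_{|i|\le1}\int\dot\Delta_ih(t)\cdot\theta\dd x\le3\|\theta\|_{L^1}\max_{|i|\le1}\|\dot\Delta_ih(t)\|_{L^\infty}.
\]
The last two displays prove the proposition.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Let $\eta\in(0,1)$. Since $q>1$, we can choose $N\ge N_0$ with $N^{\frac1q-1}\le\eta^4$. Then choose $n$ satisfying \eqref{nlarge}. The data \eqref{data} have Fourier support in the annulus $\{2\le|\xi|\le2^{n+1}\}$, and \eqref{small} gives
\[
\|u_0\|_{\dot B^{\frac dp-1}_{p,q}}+\|b_0\|_{\dot B^{\frac dp}_{p,q}}\le C\eta.
\]
The solution \eqref{rescale} exists up to the time $t_*=2^{-2n}\kappa\eta$, and $0<t_*<\eta$. By \eqref{dilation} and Proposition \ref{growth},
\[
\max_{|j-n|\le1}\|\dot\Delta_jb(t_*)\|_{L^\infty}=2^n\max_{|i|\le1}\|\dot\Delta_ih(\kappa\eta)\|_{L^\infty}\ge c\,2^n\eps\eta^2=\frac c\eta.
\]
These indices $j$ are positive, so \eqref{bernstein} yields $\sup_{j\ge0}2^{j\frac dp}\|\dot\Delta_jb(t_*)\|_{L^p}\ge c/(C\eta)$. Taking $\eta$ small enough in terms of $\delta$ proves \eqref{conclusion}.
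\end{proof}

We end with a complement that is not needed for the theorem.

\begin{remark}
As in \cite{CNY}, the velocity stays small while the magnetic field inflates:
\begin{equation}\label{velocity}
\|u\|_{L^\infty(0,t_*;\dot B^{\frac dp-1}_{p,1})}+\|u\|_{L^1(0,t_*;\dot B^{\frac dp+1}_{p,1})}\le C\eta.
\end{equation}
By \eqref{bernstein} it suffices to check this for $p=1$. We have $\|\dot\Delta_jf\|_{L^1}\le C\min\{1,2^{-jk}\}\|f\|_{W^{k,1}}$, so $\|f\|_{\dot B^s_{1,1}}\le C\|f\|_{W^{k,1}}$ for $0<s<k$. The $H^m$ bound on $(v,h)$ shows that $G=h\otimes h-v\otimes v$ is bounded in $W^{m,1}$. Duhamel's formula
\[
v(t)=\eta e^{t\Delta}w+\int_0^te^{(t-\tau)\Delta}\PP\Div G(\tau)\dd\tau
\]
therefore gives $\|v(t)\|_{\dot B^s_{1,1}}\le C(\eta+t)\le C\eta$ for $s=d\pm1$ and $t\le\kappa\eta$. The norms in \eqref{velocity} are invariant under \eqref{rescale}, so \eqref{velocity} follows.

In the same way, $\partial_th$ is bounded in $W^{m-1,1}$. Hence $b(t_*)\in W^{m-1,1}$, and the inflated norms in Theorem \ref{main} and Corollary \ref{nonhom} are finite for every $p$.
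\end{remark}

\end{document}
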